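\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{convention}{Convention}
\newtheorem{remark}[convention]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\RG}{\mathfrak R}

\title{An exact product formula for renormalized\\ trigonometric skew-products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koch proved that the trigonometric skew-product maps of the self-dual Hofstadter model at energy zero converge under renormalization to periodic orbits, for every quadratic irrational frequency. We give a short proof. Euler's product for the sine and one change of lattice basis yield an exact formula for every renormalized factor. Along a suitable arithmetic progression of renormalization steps, only one parameter in this formula varies, and each term of the product is eventually constant. The limits and the period are explicit.
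\end{abstract}

\section{Introduction and main results}

This paper concerns scaling limits of the products
\begin{equation}\label{prod}
A^{*q}(x)=\prod_{j=0}^{q-1}A(x+j\alpha),\qquad
A(x)=\frac{\sin\pi(h+\alpha/4+x)}{\sin\pi(h-3\alpha/4-x)},\qquad h\in\{0,\tfrac12\}.
\end{equation}
The choice $h=0$ gives the sine factor of Koch \cite{Koch}, and $h=\frac12$ gives his cosine factor. At energy zero, the eigenvalue equation for the self-dual Hofstadter Hamiltonian with flux $2\pi\alpha$ reduces to a scalar recursion \cite{WZ,HKW}, and the products \eqref{prod} solve it. They serve in \cite{Koch} as a commutative model for the renormalization of almost Mathieu cocycles.

Let $\alpha=\alpha_0\in(0,1)$ be irrational. Put $c_k=\lfloor1/\alpha_k\rfloor$, $\alpha_{k+1}=1/\alpha_k-c_k$, and $\bar\alpha_k=\alpha_0\cdots\alpha_{k-1}$, with $\bar\alpha_0=1$. The convergents $p_k/q_k$ of $\alpha$ are given by
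\begin{equation}\label{cf}
C_k=\begin{bmatrix}p_{k-1}&q_{k-1}\\ p_k&q_k\end{bmatrix},\qquad
C_0=\mathbf 1,\qquad
C_{k+1}=\begin{bmatrix}0&1\\1&c_k\end{bmatrix}C_k .
\end{equation}
We use the standard identities \cite{HW}
\begin{equation}\label{delta}
\det C_k=(-1)^k,\qquad \delta_k:=q_k\alpha-p_k=(-1)^k\bar\alpha_{k+1}.
\end{equation}
The number $\alpha$ is called periodic if the sequence $c_0,c_1,\dots$ is periodic. By Lagrange's theorem, this sequence is eventually periodic when $\alpha$ is quadratic.

\begin{convention}
Throughout, $\alpha\in(0,1)$ is a quadratic irrational with shortest eventual period $l$, and $A$ is either of the two factors in \eqref{prod}. We set $n=12\,l$, and we let $\mu\ge0$ be the least even integer for which $\sigma=\alpha_\mu$ is periodic. In particular, $\mu=0$ if $\alpha$ is periodic. Meromorphic functions are viewed as analytic maps to the Riemann sphere, with its chordal metric.
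\end{convention}

The main result has two parts. The first describes the scaling limits.

\begin{theorem}\label{T1}
The limits
\begin{equation}\label{limits}
A_*=\lim_{t\to\infty}A^{*q_{\mu+tn}}(\bar\alpha_{\mu+tn}\,\cdot\,),\qquad
B_*=\lim_{t\to\infty}A^{*q_{\mu+tn-1}}(\bar\alpha_{\mu+tn}\,\cdot\,)
\end{equation}
exist, uniformly on compact subsets of $\C$, and are nonconstant meromorphic functions. Their zeros and poles are simple and lie in $\R\setminus(\Z+\sigma\Z)$.
\end{theorem}

For the second part, write $(\beta,B)$ for the skew-product map $(x,y)\mapsto(x+\beta,B(x)y)$, where the factor $B\not\equiv0$ is meromorphic. These maps form a group under composition. A commuting pair $F=(1,B)$, $G=(\beta,D)$ with $\beta\in(0,1)$ irrational is renormalized by
\begin{equation}\label{RG}
\RG(F,G)=\bigl(\Lambda^{-1}G\Lambda,\ \Lambda^{-1}FG^{-c}\Lambda\bigr),\qquad
c=\lfloor1/\beta\rfloor,\quad \Lambda(x,y)=(\beta x,y).
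\end{equation}
The result is a commuting pair of the same form. We start from $F=(1,1)$ and $G=(\alpha,A)$, which commute because $A$ has period $1$.

\begin{theorem}\label{T2}
Let $F_*=(1,B_*(-\,\cdot\,))$ and $G_*=(\sigma,A_*)$. Then $\RG^{\mu+tn}(F,G)\to(F_*,G_*)$ as $t\to\infty$. The pair $(F_*,G_*)$ commutes and is a fixed point of $\RG^n$.
\end{theorem}

These are Theorems 1.1 and 1.3 of \cite{Koch}, with explicit values of $\mu$ and $n$ and with two necessary corrections. First, \cite{Koch} prints $F_*=(1,B_*)$. It also identifies $(F_*,G_*)$ with the limit of the renormalized pairs, and this requires the reflection above. Second, the zeros and poles are said there to avoid $\Z[\alpha]$, which stands for $\Z+\alpha\Z$. For periodic $\alpha$ this is our statement. For other $\alpha$, the group that is always avoided is $\Z+\sigma\Z$. Remarks \ref{Rsign} and \ref{Rgroup} show that the printed versions fail in general, and determine exactly when $\Z+\alpha\Z$ is avoided.

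The proof in \cite{Koch} locates an invariant zero by a case analysis. It then shows that the zero sets stabilize, using the three-gap theorem, first-return maps, and an expansion argument. Discrepancy bounds and logarithmic derivatives lead from the zeros back to the functions. We keep three ideas from that paper: reversibility, the congruence modulo $4$, and the plan of describing the limit by its zeros.

The other closely related work is on Sudler products $\prod_j|2\sin\pi j\alpha|$. Verschueren and Mestel \cite{VM} proved convergence along Fibonacci numbers for the golden mean, and Grepstad and Neum\"uller \cite{GN} treated all quadratic irrationals. Limit functions of a real shift were obtained in \cite{ATZ,AB,GNZ}. The method of \cite{VM} labels the factors by the residue of $jp_k$ modulo $q_k$ and pairs opposite labels. Our labeling and pairing are versions of this, and sequences like \eqref{w} below occur in those limit functions. That method goes on to compare with a product at the rational frequency $p_k/q_k$ and to estimate the error.

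Our proof makes no such comparison, because the quotients \eqref{prod} satisfy an exact formula at every step. It uses only Euler's product and elementary facts about continued fractions. Section 2 expresses the renormalized pairs through one sequence of functions. Section 3 gives the formula for these functions, and Section 4 takes the limit.

\section{Preliminary observations and remarks}

Define
\begin{equation}
\Phi_k(z)=A^{*q_k}(\delta_kz),\qquad k\ge0 .
\end{equation}
The factor $A$ is reversible, meaning that $A(x-\alpha)A(-x)=1$. Hence $G^{-q}=(-q\alpha,A^{*q}(-\,\cdot\,))$, and so
\[
H_k:=\bigl(F^{-p_k}G^{q_k}\bigr)^{(-1)^k}=\bigl(\bar\alpha_{k+1},\,A^{*q_k}((-1)^k\,\cdot\,)\bigr).
\]
By \eqref{cf} we have $H_{-1}=F$, $H_0=G$, and $H_{k+1}=H_{k-1}H_k^{-c_k}$. By induction, $\RG^m(F,G)$ is the pair $(H_{m-1},H_m)$ conjugated by the scaling $(x,y)\mapsto(\bar\alpha_mx,y)$. That is,
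\begin{equation}\label{iter}
\RG^m(F,G)=\bigl((1,\Phi_{m-1}),\ (\alpha_m,\Phi_m(\,\cdot\,/\alpha_m))\bigr),\qquad m\ge1 .
\end{equation}
It therefore suffices to study the functions $\Phi_k$.

\medskip\noindent\textbf{Further remarks.}
\begin{itemize}
\item[$\circ$] The value $n=12\,l$ is chosen for convenience. The proof works for every even multiple $n$ of $l$ with $C_{\mu+n}\equiv C_\mu\pmod 4$. For $\alpha=(\sqrt5-1)/2$ this allows $n=6$, the period observed numerically in \cite{Koch}.
\item[$\circ$] For this $\alpha$, the proof gives
\[
A_*(\alpha z)=\lim_{M\to\infty}\prod_{|N|\le M}\frac{w_N+z}{w_N-1-z},\qquad
w_N=\sqrt5\,(N+h)+\bigl\{\tfrac14-\alpha(N+h)\bigr\}.
\]
Here and below, $\{x\}=x-\lfloor x\rfloor$.
\end{itemize}

\section{Sets of zeros and the product formula}

Let $s>0$ and $r\in[0,1]$, and let $u,v\in[0,1)$ be rational. For each $N\in\Z$, exactly one point $(\eta,\nu)\in(u,v)+\Z^2$ with $\nu=v+N$ lies in the strip
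\begin{equation}\label{strip}
0\le\eta-r\nu<1 .
\end{equation}
Let $w_N=\eta+s\nu$ for this point, as in the usual cut-and-project construction. Explicitly,
\begin{equation}\label{w}
\begin{aligned}
w_N&=s(v+N)+u-\lfloor u-r(v+N)\rfloor\\
&=(s+r)(v+N)+\{u-r(v+N)\}.
\end{aligned}
\end{equation}
Suppressing the dependence on $s,u,v$, we put
\begin{equation}\label{Pi}
\Pi_r(z)=\lim_{M\to\infty}\prod_{|N|\le M}\frac{w_N+z}{w_N-1-z}.
\end{equation}

\begin{lemma}\label{L1}
Let $k\ge0$. Then $\Phi_k=(-1)^{p_kq_k}\,\Pi_r$ on $\C\setminus\R$, with the parameters
\begin{equation}\label{par}
s=\frac1{\alpha_k},\qquad r=\frac{q_{k-1}}{q_k},\qquad
\begin{bmatrix}u\\v\end{bmatrix}\equiv(-1)^kC_k\begin{bmatrix}1/4\\h\end{bmatrix}\pmod{\Z^2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $p,q,\delta$ for $p_k,q_k,\delta_k$. Label the numerator of $A(x+j\alpha)$ by $a=j+\frac14$ and its denominator by $a=q-j-\frac34$. Both labels run through the numbers $a\in\frac14+\Z$ with $0\le a<q$. Since $q\alpha=p+\delta$, we get
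\[
\Phi_k(z)=(-1)^{pq}\prod_a\frac{\sin\pi(a\alpha+h+\delta z)}{\sin\pi(a\alpha+h-\delta-\delta z)} .
\]
Euler's product for the sine gives
\[
\frac{\sin\pi x}{\sin\pi y}=\lim_{J\to\infty}\prod_{|j|\le J}\frac{x+j}{y+j},\qquad y\notin\Z .
\]
The factors tend to $1$, so the interval $|j|\le J$ may be given any fixed center. Consequently
\begin{equation}\label{euler}
\Phi_k(z)=(-1)^{pq}\prod_a\ \prod_{b\in h+\Z}\frac{w+z}{w-1-z},\qquad w=\frac{a\alpha+b}{\delta},
\end{equation}
where each inner product is a limit over growing intervals with a fixed center.

Now change basis by setting $(\eta,\nu)^T=(-1)^kC_k\,(a,b)^T$. This maps $(\frac14,h)+\Z^2$ bijectively onto $(u,v)+\Z^2$. By \eqref{delta}, the inverse map is
\[
a=q_k\eta-q_{k-1}\nu,\qquad b=-p_k\eta+p_{k-1}\nu .
\]
Hence
\[
\frac aq=\eta-r\nu,\qquad w=\frac{\delta_k\eta-\delta_{k-1}\nu}{\delta_k}=\eta+s\nu .
\]
The condition $0\le a<q$ is thus \eqref{strip}, and the numbers $w$ in \eqref{euler} are the $w_N$, each occurring once. Finally, $v+N=(-1)^k(pa+qb)$. For each $a$, the cutoff $|N|\le M$ therefore confines $b$ to an interval of radius $M/q$ with a fixed center. This identifies the product in \eqref{euler} with \eqref{Pi}.
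\end{proof}

\begin{lemma}\label{L2}
Fix $s,u,v$, with $s$ irrational and $(2u,2v)\notin\Z^2$.
\begin{itemize}
\item[(a)] Each $\Pi_r$ is meromorphic on $\C$. Its zeros are the points $-w_N$ and its poles are the points $w_N-1$. They are simple and lie in $\R\setminus(\Z+s\Z)$.
\item[(b)] If $r\to r_*$ with $r_*$ irrational, then $\Pi_r\to\Pi_{r_*}$ uniformly on compact subsets of $\C$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a disk $|z|\le R$. By the second line of \eqref{w}, we have $w_N=(s+r)N+O(1)$, uniformly in $r$. For large $N$, the factors with indices $N$ and $-N$ therefore multiply to
\[
1+\frac{(2z+1)(w_N+w_{-N}-1)}{(w_N-1-z)(w_{-N}-1-z)}=1+O(N^{-2}).
\]
So for all large $M$,
\begin{equation}\label{tail}
\Pi_r(z)=T_{r,M}(z)\prod_{|N|\le M}\frac{w_N+z}{w_N-1-z},\qquad T_{r,M}(z)=1+O(1/M),
\end{equation}
where $T_{r,M}$ is holomorphic on the disk. The threshold for $M$ and the bound are uniform in $r\in[0,1]$ and $|z|\le R$.

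(a) By the first line of \eqref{w} and the irrationality of $s$, the $w_N$ are distinct. They lie in the coset of $\omega=u+sv$ modulo $\Z+s\Z$, and $2\omega\notin\Z+s\Z$ by hypothesis. The cosets of $-\omega$, $\omega$ and $0$ are thus disjoint. The first contains every $-w_N$ and the second every $w_N-1$, so nothing cancels in \eqref{tail}. This proves (a).

(b) Each $w_N$ is a constant function of $r$ near $r_*$. Indeed, either $v+N=0$, or else $u-r_*(v+N)$ is irrational and the floor in \eqref{w} does not jump at $r_*$. Given a large $M$, the finite product in \eqref{tail} is therefore the same for $r$ as for $r_*$, once $r$ is close to $r_*$. Then $\Pi_r=(1+O(1/M))\,\Pi_{r_*}$ on the disk. Multiplication by $1+\varepsilon$ moves every point of the sphere by $O(|\varepsilon|)$, and $M$ is arbitrarily large. This proves (b).
\end{proof}

\section{Passing to the limit}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
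Let $m=\mu+tn$ with $t\ge1$, and take either $k=m$ or $k=m-1$. We follow the parameters \eqref{par} as $t\to\infty$.

Since $k\ge\mu$ and $n$ is an even multiple of $l$, both $s$ and $(-1)^k$ are independent of $t$. By \eqref{cf}, $C_{k+n}=K^{12}C_k$ with $K=C_{k+l}C_k^{-1}\in\mathrm{GL}_2(\Z)$. The group $\mathrm{GL}_2(\Z/2\Z)$ has order $6$, so $K^6\equiv\mathbf 1\pmod2$ and $K^{12}\equiv\mathbf 1\pmod4$. Hence $u$, $v$ and the sign $(-1)^{p_kq_k}$ are independent of $t$ as well. Moreover $(2u,2v)\notin\Z^2$, because $C_k\in\mathrm{GL}_2(\Z)$ and $(\frac12,2h)\notin\Z^2$.

The only parameter that varies is
\[
r=q_{k-1}/q_k=1/(c_{k-1}+1/(c_{k-2}+\dots+1/c_0)).
\]
Its first $k-\mu$ partial quotients are those of one fixed infinite continued fraction, obtained by reading the period backwards. Thus $r$ converges to an irrational number $r_*$. By Lemmas \ref{L1} and \ref{L2}, we have $\Phi_m\to\Phi$ and $\Phi_{m-1}\to\Psi$, uniformly on compact sets, where each limit has the form $\pm\Pi_{r_*}$.

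As $m$ is even, the two functions under the limits in \eqref{limits} are $\Phi_m(x/\sigma)$ and $\Phi_{m-1}(-x)$. So the limits exist, and
\begin{equation}\label{AB}
A_*(x)=\Phi(x/\sigma),\qquad B_*(x)=\Psi(-x).
\end{equation}
The values of $s$ for $\Phi$ and $\Psi$ are $1/\sigma$ and $c_{m-1}+\sigma$, respectively. In both cases Lemma \ref{L2}(a) shows that the zeros and poles of the function in \eqref{AB} are simple, real, and outside $\Z+\sigma\Z$. This proves Theorem \ref{T1}.

By \eqref{iter} and \eqref{AB}, the pairs $P_t=\RG^{\mu+tn}(F,G)$ converge to $(F_*,G_*)$. Each $P_t$ commutes, and $\RG^n(P_t)=P_{t+1}$. These two relations are identities between finite products of the factors and their reciprocals, evaluated at real affine functions of $x$. Their form does not depend on $t$, since the translation parts of $P_t$ are always $1$ and $\sigma$. For nonreal $x$, all these values converge to finite nonzero limits. Both identities therefore hold for $(F_*,G_*)$ on $\C\setminus\R$, and hence as identities of meromorphic functions. This proves Theorem \ref{T2}.
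\end{proof}

The two remarks below are not needed for the proof. They justify the corrections mentioned in the introduction. Both use the fact that the zeros of $A_*$ are the numbers $-(\sigma\eta+\nu)$, where $(\eta,\nu)\in(u,v)+\Z^2$ lies in the strip \eqref{strip} for $r=r_*$. A different choice of $n$ would change nothing, since one can pass to a common multiple.

\begin{remark}\label{Rsign}
The map $(1,B_*)$ does not commute with $G_*$. Indeed, \eqref{Pi} gives $B_*(x+1)B_*(-x)=1$, so $(1,B_*)F_*=(2,1)$. If $(1,B_*)$ commuted with $G_*$, then $A_*$ would have period $2$. This is impossible, because repeatedly adding $2$ to $\nu$ takes a point out of the strip. An odd value of $\mu$ does not help. In that case \eqref{iter} puts the reflection on $A_*$ instead, and omitting it would force $B_*$ to have period $2\sigma$, which fails for the same reason.
\end{remark}

\begin{remark}\label{Rgroup}
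The symbol $\Z[\alpha]$ in \cite{Koch} cannot mean the ring generated by $\alpha$. For the periodic number $\alpha=(\sqrt3-1)/2$, that ring contains $\frac12=\alpha^2+\alpha$, and with it all the zeros.

So let $L=\Z+\alpha\Z$ and $\varepsilon=\bar\alpha_{\mu+n}$. By the proof of Lemma \ref{L1}, the zeros of $A_*$ and $B_*$ lie in $Y=-\varepsilon^{-1}(\alpha/4+h+L)$, and their poles lie in $-Y$. They all avoid $L$ if and only if
\begin{equation}\label{crit}
\alpha/4+h\notin L+\varepsilon L .
\end{equation}
To see this, note that \eqref{crit} says that $Y\cap L$ is empty. If this set is not empty, it is invariant under translation by $e(\Z+\sigma\Z)$ for some integer $e\ge1$. Since $e(\Z+r_*\Z)$ is dense in $\R$, it then contains a point whose coordinates $(\eta,\nu)$ lie in the strip. That point is a zero of $A_*$.

Let $d$ be the leading coefficient of the minimal polynomial of $\alpha$ over $\Z$. Then $d\varepsilon L\subset L$, so \eqref{crit} holds whenever $4\nmid d$. It also holds for periodic $\alpha$, where $\varepsilon L=L$. But it can fail. Take $h=\frac12$, and let $\alpha$ have $c_0=3$, followed by the period $(2,14,6,2)$. Then $64\alpha^2=95\alpha-22$, and $q_k$ is odd for all $k\ge0$. Hence
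\[
16\,\alpha\,\bar\alpha_m\equiv\pm q_{m-1}(95\alpha-22)/4\equiv\pm\alpha/4+\tfrac12\pmod L
\]
for every $m\ge1$. For this $\alpha$, the limit $A_*$ has zeros in $\Z+\alpha\Z$, whatever the choice of $\mu$ and $n$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{WZ} P.B. Wiegmann, A.V. Zabrodin,
\emph{Quantum group and magnetic translations. Bethe ansatz solution for the Harper's equation},
Modern Phys. Lett. B \textbf{8}, 311--318 (1994).

\bibitem{HKW} Y. Hatsugai, M. Kohmoto, Y.-S. Wu,
\emph{Quantum group, Bethe ansatz equations, and Bloch wave functions in magnetic fields},
Phys. Rev. B \textbf{53}, 9697--9712 (1996).

\bibitem{HW} G.H. Hardy, E.M. Wright,
\emph{An introduction to the theory of numbers},
sixth edition, Oxford Univ. Press, 2008.

\bibitem{VM} P. Verschueren, B. Mestel,
\emph{Growth of the Sudler product of sines at the golden rotation number},
J. Math. Anal. Appl. \textbf{433}, 200--226 (2016).

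\bibitem{GN} S. Grepstad, M. Neum\"uller,
\emph{Asymptotic behaviour of the Sudler product of sines for quadratic irrationals},
J. Math. Anal. Appl. \textbf{465}, 928--960 (2018).

\bibitem{ATZ} C. Aistleitner, N. Technau, A. Zafeiropoulos,
\emph{On the order of magnitude of Sudler products},
arXiv:2002.06602 (2020).

\bibitem{Koch} H. Koch,
\emph{On trigonometric skew-products over irrational circle-rotations},
arXiv:2004.03102 (2020).

\bibitem{AB} C. Aistleitner, B. Borda,
\emph{Quantum invariants of hyperbolic knots and extreme values of trigonometric products},
arXiv:2006.08578 (2020).

\bibitem{GNZ} S. Grepstad, M. Neum\"uller, A. Zafeiropoulos,
\emph{On the order of magnitude of Sudler products II},
arXiv:2109.04342 (2021).

\end{thebibliography}
\end{document}
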